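\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\action}{\mathcal{A}}
\newcommand{\Amin}{\mathcal{A}_{\min}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\begin{document}

\title{Short Reeb orbits on dynamically convex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dynamically convex domain in $\R^4$, the first ECH capacity and the cylinder capacity equal the least action of a Hopf orbit. We show that the corresponding statement fails, by an arbitrarily large factor, in every dimension $2n\ge 6$. Every smooth convex domain in $\R^{2n}$ is a $C^\beta$-limit, for each $\beta<1$, of dynamically convex domains whose minimal action tends to zero. The shortest orbit can be taken nondegenerate and of the least possible index $n+1$. We also give examples in which a short orbit survives all $C^0$-perturbations of a fixed size. Thus the question of Hofer, Wysocki and Zehnder, read as a question about capacities, can have a positive answer in no dimension above four.
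\end{abstract}

\maketitle

\section{Introduction}

Dynamical convexity is meant to retain those features of convexity that are visible in the Reeb flow. This paper asks whether it retains the link between symplectic capacities and short Reeb orbits in dimensions greater than four. We first fix terminology.

\subsection{Capacities and the minimal action}

Equip $\R^{2n}=\C^n$ with the form $\lambda_0=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$. Write $B(a)=\{\pi|z|^2\le a\}$ and $Z(a)=\{\pi|z_1|^2\le a\}$. A {\bf normalized capacity} is an invariant which is monotone under symplectic embeddings, scales like area, and takes the value $a$ on $B(a)$ and on $Z(a)$. The largest one is the {\bf cylinder capacity} $c_Z$.

A {\bf star-shaped domain} is a set
\[
X=\{tu \mid |u|=1,\ 0\le t\le f_X(u)\}
\]
where $f_X:S^{2n-1}\to(0,\infty)$ is smooth. We measure distances between domains by norms of the functions $f_X$. The restriction of $\lambda_0$ to $\partial X$ is a contact form. The {\bf action} $\action(\gamma)$ of a closed Reeb orbit $\gamma$ is its period, and $\Amin(X)$ is the least action. An orbit with action $\Amin(X)$ is a {\bf systole}. We write $\CZ$ for the Conley--Zehnder index, extended lower semicontinuously to degenerate orbits.

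\begin{definition}
A star-shaped domain $X\subset\R^{2n}$ is {\bf dynamically convex} if $\CZ(\gamma)\ge n+1$ for every closed Reeb orbit $\gamma$ in $\partial X$.
\end{definition}

Convex domains whose boundary has positive curvature, which we call {\bf uniformly convex}, are dynamically convex \cite{HWZ}. For a convex domain, $\Amin$ equals the Hofer--Zehnder capacity \cite{HZ}.

In dimension four much of this survives without convexity. Call a simple orbit a {\bf Hopf orbit} if it is an unknot of self-linking number $-1$. Hryniewicz, Hutchings and Ramos \cite{HHR} proved that on dynamically convex domains in $\R^4$ the least action of a Hopf orbit is a normalized capacity. They also showed that it is attained by an orbit of index $3$ and equals the first ECH capacity. Together with Edtmair's theorem \cite{Edt}, this shows that it equals $c_Z$. A question of Hofer, Wysocki and Zehnder \cite{HWZ} then amounts to asking whether $\Amin=c_Z$ on these domains. Abbondandolo, Edtmair and Kang \cite{AEK} proved this for convex domains in $\R^4$.

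\subsection{Short orbits}

When $n\ge3$, circles in $S^{2n-1}$ do not knot. The natural substitutes for the least action of a Hopf orbit are therefore $\Amin$ itself and the least action of an orbit of index $n+1$. Our first result shows that neither is related to any capacity.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $N\ge n+1$ be an integer with $N\equiv n+1 \pmod 2$. Let $X_0\subset\R^{2n}$ be a convex star-shaped domain, and let $\beta\in(0,1)$ and $\epsilon>0$. Then there is a star-shaped domain $X$ with $\|f_X-f_{X_0}\|_{C^\beta}<\epsilon$ such that:
\begin{itemize}
\item[(a)] $X$ is dynamically convex, and so is every domain sufficiently $C^2$-close to $X$.
\item[(b)] $X$ has exactly one systole. This orbit is nondegenerate, has index $N$, and has action less than $\epsilon$.
\end{itemize}
\end{theorem}

\begin{remark}
The range of $\beta$ is optimal. The Reeb vector field depends only on $f_X$ and its first derivatives and has no zeros. Hence $\Amin$ is bounded away from zero on a $C^1$-neighborhood of $X_0$.
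\end{remark}

Taking $N=n+1$ and $X_0=B(1+\epsilon/2)$, and using a sufficiently close approximation, gives the following.

\begin{corollary}\label{cor:ball}
For every $n\ge3$ and $\epsilon>0$ there is a dynamically convex domain $X\subset\R^{2n}$ with
\[
B(1)\subset X\subset B(1+\epsilon)
\]
which has a simple Reeb orbit of index $n+1$ and action less than $\epsilon$.
\end{corollary}

Every normalized capacity of this domain lies in $[1,1+\epsilon]$. So on dynamically convex domains in $\R^{2n}$, neither $\Amin$ nor the least action in index $n+1$ is monotone under inclusion. Neither is bounded below by a positive multiple of a normalized capacity.

\subsection{Persistence of short orbits}

The orbits in Theorem~\ref{thm:main} are created by a $C^0$-small perturbation, so another one can remove them. One might hope to recover a capacity by discarding such fragile orbits. Our second result shows that a short orbit can be stable at a scale independent of its action.

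\begin{theorem}\label{thm:stable}
For every $n\ge3$ there is a constant $\theta>1$ with the following property. For every $\epsilon>0$ there is a dynamically convex domain $X\subset\R^{2n}$ with $B(1)\subset X\subset B(2)$ such that every star-shaped domain $X'$ with $X\subset X'\subset\theta X$ satisfies $\Amin(X')<\epsilon$.
\end{theorem}

\subsection{Earlier work, and the role of dimension four}

Short closed characteristics can be created by $C^0$-small perturbations of a hypersurface; see Cieliebak \cite{Cie}. The issue here is to do so while every orbit, including those that cross the perturbed region, keeps index at least $n+1$.

We use a variant of the trap of Geiges, R\"ottgen and Zehmisch \cite{GRZ}. They found a torus-invariant local modification of a Reeb flow in dimension at least five, in which a height function never decreases and is constant only along an irrational torus. We change it so that the trapped set has interior and rational frequencies. We then prove a lower bound on the rotation of all other trajectories which is uniform as the perturbation shrinks. Controlling indices through a rotation number follows \cite{ABHS,CE}.

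Li and Zhang \cite{LZ} report that Gutt and Ramos have found a dynamically convex domain whose first Ekeland--Hofer capacity is smaller than its first Gutt--Hutchings capacity. In such an example $\Amin$ is strictly smaller than some normalized capacity. Theorem~\ref{thm:main} gives an unbounded ratio against all normalized capacities, in each dimension $2n\ge6$, and near every convex domain.

\begin{remark}
The hypothesis $n\ge3$ enters through arithmetic. The trapped orbits rotate with a primitive frequency vector $k\in\Z^{n-1}$ and have index $2\sum_jk_j-(n-1)$. A primitive vector with $\sum_jk_j\ge n$ exists exactly when $n\ge3$. For $n=2$ the construction yields orbits of index $1$.
\end{remark}

\begin{remark}
These results are counterexamples in higher dimensions, and their scope is narrower than that of a solution of the four-dimensional question, about which we prove nothing. They also say nothing about whether the systolic ratio is bounded on dynamically convex domains \cite{ABHS}.
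\end{remark}

\section{Creating a short orbit}\label{sec:short}

This section proves Theorem~\ref{thm:main}. We write $m=n-1$, so that $m\ge2$.

Let $(Y,\xi)$ be a cooriented contact manifold of dimension $2m+1$. A {\bf framing} is a pair $(J,\sigma)$, where $J$ is a compatible complex structure on $\xi$ and $\sigma$ is a nowhere vanishing section of $\Lambda^m_\C\xi$. For a real linear map $A$ between complex vector spaces, let $A^+$ and $A^-$ be its complex linear and antilinear parts. If $A$ is symplectic, then $A^+$ is invertible.

Let $\phi^t$ be the Reeb flow of a contact form for $\xi$, and put $A_t=d\phi^t|_{\xi_p}$. Using $\sigma$, we regard $\det_\C A_t^+$ as a nonzero complex number. Define the {\bf rotation} $\varrho(p,T)$ to be $1/\pi$ times the change in its argument over $0\le t\le T$. We also speak of the rotation of a trajectory segment. We write $\hat\mu$ for the mean index.

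\begin{lemma}\label{lem:rotation}
Let $Y$ be the boundary of a star-shaped domain, with any framing.
\begin{itemize}
\item[(i)] $|\varrho(p,s+t)-\varrho(p,s)-\varrho(\phi^s(p),t)|\le m/2$ for all $s,t\ge0$.
\item[(ii)] If $\gamma$ is a closed orbit of period $T$ through $p$, then
\[
\hat\mu(\gamma)=\lim_{j\to\infty}\frac{\varrho(p,jT)}{j},\qquad
\CZ(\gamma)\ge\hat\mu(\gamma)-m\ge\varrho(p,T)-\frac{3m}{2}.
\]
\item[(iii)] If the domain is uniformly convex, there are $a,b>0$ such that $\varrho(p,t)\ge at-b$ for all $p$ and all $t\ge0$.
\end{itemize}
Parts (i) and (ii) hold for any contact form on $(Y,\xi)$, and also on $\R^{2m+1}$.
\end{lemma}

We prove this in \S\ref{sec:rotation}.

\subsection{The main lemma and the proof of Theorem~\ref{thm:main}}

On $\R\times\C^m$, with coordinates $(z,w)$, write $r_j=\pi|w_j|^2$ and $\vartheta_j=\frac1{2\pi}\arg w_j$. The standard contact form is
\[
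\alpha=dz+\sum_jr_j\,d\vartheta_j .
\]
Projection to $\C^m$ identifies $\ker\alpha$ with $\C^m$ and gives the {\bf standard framing}. For $\delta>0$ put
\[
Q_\delta=\{|z|\le\delta,\ \pi|w|^2\le2\delta\},\qquad Q=Q_1 .
\]

\begin{lemma}\label{lem:plug}
Let $N\ge n+1$ with $N\equiv n+1\pmod 2$. There is a constant $C>0$, depending only on $n$ and $N$, with the following property. For every sufficiently small $\eta>0$ there is a smooth function $h:\R\times\C^m\to(0,\infty)$ such that $h-1$ is supported in the interior of $Q$, and:
\begin{itemize}
\item[(P1)] $|h-1|\le C\eta$ and $|dh|\le C$.
\item[(P2)] Every Reeb trajectory segment of $\alpha/h$ of duration $t$ contained in $Q$ has rotation at least $t/4-C$.
\item[(P3)] Every closed Reeb orbit of $\alpha/h$ contained in $Q$ has index at least $N$. Exactly one of these orbits has action less than $1$. It is nondegenerate and has index $N$.
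\end{itemize}
\end{lemma}

The constant $C$ is independent of $\eta$, and this is what gives approximation in H\"older norms.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:rotation} and \ref{lem:plug}]
There are four steps.

\subsubsection*{Step 1}
We choose a box to which trajectories return slowly.

After a $C^\infty$-small perturbation we may assume that $X_0$ is uniformly convex and nondegenerate. Let $Y=\partial X_0$ and $\lambda=\lambda_0|_Y$. There are countably many closed orbits, so some point $p\in Y$ lies on none of them. Choose a Darboux chart centered at $p$ in which $\lambda=\alpha$, and which contains $Q_{\delta_0}$ for some $\delta_0\in(0,1)$. Choose a framing of $\ker\lambda$ that is standard on $Q_{\delta_0}$. This is possible because $H^2(Y;\Z)=0$ and the box is contractible.

Let $a,b$ be given by Lemma~\ref{lem:rotation}(iii), and let $C$ be given by Lemma~\ref{lem:plug}. Fix $L\ge1$ with
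\begin{equation}\label{eq:L}
aL/2\ge b+C+m,\qquad aL/2\ge N+2m .
\end{equation}

We claim that if $\delta$ is small, then a trajectory leaving $Q_\delta$ takes time at least $L$ to return to it. Otherwise there would be $\delta_i\to0$ and trajectories that leave $Q_{\delta_i}$ and return after a time $t_i<L$. Inside $Q_{\delta_0}$ the Reeb field is $\partial_z$, so $t_i\ge\delta_0-\delta_i$. A subsequence would then converge to a closed orbit through $p$, a contradiction.

Fix such a $\delta$, with $\delta<\min\{\epsilon,\delta_0,\Amin(X_0)\}$.

\subsubsection*{Step 2}
We insert the model.

Let $h$ be given by Lemma~\ref{lem:plug}. Put $h_\delta(z,w)=h(z/\delta,w/\sqrt\delta)$ on $Q_\delta$, and $h_\delta=1$ on the rest of $Y$. Let $X$ be the star-shaped domain with
\[
\partial X=\{h_\delta(y)^{-1/2}\,y\mid y\in Y\}.
\]
Radial projection identifies its contact form with $\lambda'=\lambda/h_\delta$.

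By (P1) we have $|h_\delta-1|\le C\eta$ and $|dh_\delta|\le C/\delta$. The $C^\beta$-norm of $h_\delta-1$ is therefore $O(\eta^{1-\beta}\delta^{-\beta})$. Since $\delta$ was chosen independently of $\eta$, we can take $\eta$ so small that $X$ is as $C^\beta$-close to $X_0$ as required.

The map $(z,w)\mapsto(\delta z,\sqrt\delta\,w)$ multiplies $\alpha$ by $\delta$ and acts on $\ker\alpha\cong\C^m$ by a positive scalar. So it carries the Reeb flow of $\alpha/h$ on $Q$ to that of $\lambda'$ on $Q_\delta$. It multiplies times by $\delta$ and preserves rotations and indices.

\subsubsection*{Step 3}
We examine the closed orbits of $\lambda'$. They are of three kinds.

An orbit disjoint from $Q_\delta$ is an orbit of $\lambda$, with the same linearized flow. Its index is at least $n+1$ and its action is greater than $\delta$.

An orbit contained in $Q_\delta$ has index at least $N$ by (P3). Exactly one such orbit has action less than $\delta$, and it is nondegenerate of index $N$.

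Any other orbit consists of $j\ge1$ passages through $Q_\delta$, alternating with $j$ excursions outside it. Each excursion is a trajectory of $\lambda$ of duration at least $L$, so the action of the orbit is greater than $\delta$. Each excursion has rotation at least $aL-b$, and each passage has rotation at least $-C$ by (P2). By Lemma~\ref{lem:rotation}(i) and \eqref{eq:L}, the rotation over one period is at least
\[
j(aL-b-C-m)\ge aL/2\ge N+2m .
\]
By Lemma~\ref{lem:rotation}(ii), the index is at least $N$.

So $X$ is dynamically convex and satisfies (b).

\subsubsection*{Step 4}
We show that dynamical convexity persists near $X$.

Cut an arbitrary trajectory segment of $\lambda'$, of duration $T$, into passages and excursions. All but at most two of the excursions are complete and so have duration $t\ge L$. By \eqref{eq:L}, each complete excursion has rotation at least $at/2+b+C+m$. This absorbs the constants lost at one passage and two junctions. Hence
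\[
\varrho(q,T)\ge a'T-b',\qquad a'=\min\{a/2,1/4\},\quad b'=C+2b+m,
\]
for all $q$ and $T$. Choose $T_1$ with $a'T_1-b'\ge m/2+2$.

A domain $C^2$-close to $X$ corresponds to a contact form on $(Y,\ker\lambda)$ whose Reeb field is $C^1$-close to that of $\lambda'$. For such a form, $\varrho(q,T_1)\ge m/2+1$ for all $q$. By Lemma~\ref{lem:rotation}(i) and (ii), an orbit of period $T$ then has mean index at least $T/T_1$. So it has index at least $n+1$ if $T\ge2nT_1$.

As the domain converges to $X$, orbits of period less than $2nT_1$ subconverge to closed orbits of $\lambda'$. By lower semicontinuity of $\CZ$, they too have index at least $n+1$ once the domain is close enough. This proves (a).
\end{proof}

It remains to prove the two lemmas.

\subsection{Rotation of linearized flows}\label{sec:rotation}

Let $A$ be a symplectic automorphism of $\C^m$. Its polar decomposition is $A=e^{P}U$, with $U$ unitary and $P$ symmetric and antilinear. Then $A^+=(\cosh P)U$ and $A^-=(\sinh P)U$. Hence $A^-(A^+)^{-1}=\tanh P$ is symmetric and has norm less than $1$. The other polar decomposition shows in the same way that $(A^+)^{-1}A^-$ has norm less than $1$.

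If $E$ is complex linear and $\|E\|<1$, then the eigenvalues of $1+E$ have positive real part. So $\det(1+E)$ has a continuous argument, vanishing at $E=0$, with
\begin{equation}\label{eq:arg}
|\arg\det(1+E)|<m\pi/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
For symplectic $A$ and $B$ we have
\begin{equation}\label{eq:product}
(BA)^+=B^+(1+E)A^+,\qquad E=(B^+)^{-1}B^-A^-(A^+)^{-1}.
\end{equation}
Here $E$ is complex linear and $\|E\|<1$. So (i) follows from \eqref{eq:arg}.

The limit in (ii) is the standard description of the mean index as a homogenized rotation function \cite{BG,SZ}. By (i) it differs from $\varrho(p,T)$ by at most $m/2$. The inequality $|\CZ-\hat\mu|\le m$ is proved in \cite{SZ} for nondegenerate paths. It passes to the lower semicontinuous extension because $\hat\mu$ is continuous.

For (iii), let $H$ be the function on $\C^n\setminus\{0\}$ which is positively homogeneous of degree $2$ and equal to $1$ on $Y$. The Reeb field is $R=i\nabla H$. The linearized flow $\Phi_t$ on $\C^n$ solves $\dot\Phi=iS\Phi$, where $S$ is the Hessian of $H$. Uniform convexity gives $S\ge s_0>0$ on $Y$.

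Put $W=\Phi^-(\Phi^+)^{-1}$. Then $1+W$ is symmetric and positive definite. Its real trace is $2n$, because antilinear maps have real trace zero. Therefore
\[
\frac{d}{dt}\arg\det\Phi^+=\operatorname{Re}\tr_\C(S^++S^-W)=\tfrac12\tr_\R\bigl(S(1+W)\bigr)\ge ns_0 .
\]

We compare this with $\varrho$. The map $\Phi_t$ preserves $\xi$, the radial vector field and $R$. So $\varrho$ is the rotation of $\Phi_t$ with respect to the complex structure $J'$ that equals $J$ on $\xi$ and takes the radial field to $R$. Choose symplectic maps $g_q:(\C^n,J'_q)\to(\C^n,i)$ which are complex linear and depend continuously on $q\in Y$.

Since $Y$ is compact and simply connected, every continuous map $Y\to\C\setminus\{0\}$ has a bounded continuous argument. Hence $\pi\varrho(p,t)$ differs by a bounded amount from the change in the argument of $\det(g_{\phi^t(p)}\Phi_tg_p^{-1})^+$. By \eqref{eq:product} and \eqref{eq:arg}, used in dimension $n$, this differs by a bounded amount from the change in $\arg\det\Phi_t^+$. This proves (iii).
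\end{proof}

\subsection{The local model}

We now prove Lemma~\ref{lem:plug}. Write $N=2K-m$, so that $K\ge m+1$. Put
\[
k=(1,\dots,1,K-m+1)\in\Z^m,\qquad s=\sum_jk_jr_j .
\]
The entries of $k$ are positive and sum to $K$. Since $m\ge2$, one entry is $1$, so $k$ is primitive.

If $h>0$ is a function of $(z,r)$, the Reeb field $V$ of $\alpha/h$ is the contact vector field with Hamiltonian $h$. Explicitly,
\begin{equation}\label{eq:flow}
\dot z=h-\sum_jr_j\,\partial_{r_j}h,\qquad
\dot\vartheta_j=\partial_{r_j}h,\qquad
\dot r_j=r_j\,\partial_zh .
\end{equation}

\subsubsection*{Step 1}
We construct a flow with an open set of trapped orbits.

Let $\Delta=\{u\in(0,\infty)^m\mid k\cdot u=1\}$. Fix a smooth, compactly supported function $\chi:(-1,1)\times\Delta\to[0,1]$ such that $\chi^{-1}(1)$ is a closed ball with nonempty interior. For small $\eta>0$, choose a smooth function $g:(0,\infty)\to(0,\infty)$ such that:
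\begin{itemize}
\item $g(s)=1$ for $|s-1|\le\eta$, and $g(s)=1/s$ for $|s-1|\ge2\eta$.
\item $g'(s)<0$ for $|s-1|>\eta$.
\item $|g'|\le4$ on $[1-2\eta,1+2\eta]$.
\end{itemize}
Put $f(s)=sg(s)$ and
\[
h_0(z,r)=1+\chi(z,r/s)\bigl(f(s)-1\bigr).
\]
Then $h_0-1$ has compact support in the interior of $Q$, disjoint from the hyperplanes $\{w_j=0\}$. We have $|f-1|=O(\eta)$ and $|f'|=O(1)$, so $h_0$ satisfies (P1).

The function $\chi(z,r/s)$ is invariant under scaling of $r$. So \eqref{eq:flow} gives
\begin{equation}\label{eq:zdot}
\dot z=h_0-\chi sf'=(1-\chi)-\chi s^2g'\ge0 .
\end{equation}
Equality holds exactly on the compact set
\[
\K=\{\chi(z,r/s)=1,\ |s-1|\le\eta\}.
\]
On $\K$ we have $h_0=s$. Since $\K$ is the closure of its interior, $h_0-s$ vanishes on $\K$ together with all its derivatives. Thus $\K$ is invariant. On it, the flow and its linearization agree with those of the circle action
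\[
(z,w)\longmapsto\bigl(z,e^{2\pi ik_1t}w_1,\dots,e^{2\pi ik_mt}w_m\bigr).
\]
This action is free on $\K$, because $k$ is primitive and no $w_j$ vanishes there. In particular,
\begin{equation}\label{eq:trapped}
\varrho(q,t)=2Kt\qquad\text{for } q\in\K .
\end{equation}
Outside $\K$ we have $\dot z>0$, so there are no other closed orbits.

\subsubsection*{Step 2}
We prove (P2) for a segment of duration $t$ in $Q\setminus\K$.

If some $w_j$ vanishes on the segment, then $h_0=1$ near it. In that case the rotation is zero and $t\le2$, so (P2) holds. Assume from now on that all $w_j$ are nonzero.

Consider the vector fields
\[
Y_j=\partial_{\vartheta_j}-\frac{r_j}{h_0}V,\qquad j=1,\dots,m .
\]
They lie in $\ker\alpha$. They are invariant under the flow, since the flow commutes with the torus action and preserves $\alpha/h_0$. Moreover,
\[
d(\alpha/h_0)(Y_i,Y_j)=d(\alpha/h_0)(\partial_{\vartheta_i},\partial_{\vartheta_j})=0 .
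\]
By \eqref{eq:flow}, the $l$-th component of $Y_j$ in $\C^m$ is
\[
2\pi i\,w_l\left(\delta_{lj}-\frac{r_j}{h_0}\Bigl(\partial_{r_l}h_0+\frac{\partial_zh_0}{4\pi i}\Bigr)\right).
\]
The matrix in parentheses is the identity minus a matrix of rank at most one. Hence
\begin{equation}\label{eq:det}
{\det}_\C(Y_1,\dots,Y_m)=\prod_l(2\pi i\,w_l)\cdot\frac1{h_0}\Bigl(\dot z+\frac{i\,\partial_zh_0}{4\pi}\sum_lr_l\Bigr).
\end{equation}
The last factor has positive real part. So the $Y_j$ span a Lagrangian subspace, and along the segment the argument of \eqref{eq:det} changes by at least $2\pi\sum_l\Delta\vartheta_l-\pi$. Here $\Delta\vartheta_l$ is the change in a lift of $\vartheta_l$.

Let $c$ be complex conjugation with respect to the Lagrangian spanned by the $Y_j$ at the initial point. It is an antilinear isometry fixing each $Y_j$. For the linearized flow $A=A_t$ we therefore have
\[
AY_j=A^+(1+E)Y_j,\qquad E=(A^+)^{-1}A^-c .
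\]
The map $E$ is complex linear and $\|E\|<1$. This remains true although $A$ is only conformally symplectic for $d\alpha$, since $E$ is unchanged by scaling $A$. Taking determinants and using \eqref{eq:arg}, we obtain
\begin{equation}\label{eq:winding}
\varrho\ge2\sum_l\Delta\vartheta_l-1-\frac m2 .
\end{equation}

We now bound the right hand side. Where $\frac12\le s\le2$, equations \eqref{eq:flow} and \eqref{eq:zdot} give
\[
\sum_l\dot\vartheta_l=K\chi f'+O(\eta)=\frac{K(h_0-\dot z)}{s}+O(\eta).
\]
The implied constant depends only on $\chi$ and $k$. For small $\eta$ we have $h_0\ge\frac12$, and it follows that
\[
\sum_l\dot\vartheta_l\ge\frac K8-2K\dot z .
\]
This also holds for all other values of $s$, where $\dot\vartheta_l=0$ and $\dot z=1$. Since $z$ changes by at most $2$ in $Q$, integrating and substituting in \eqref{eq:winding} yields
\[
\varrho\ge\frac K4\,t-8K-1-\frac m2 .
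\]
This is (P2), with a constant independent of $\eta$.

\subsubsection*{Step 3}
We perturb inside $\K$ to single out one orbit.

The quotient of $\operatorname{int}\K$ by the circle action is a symplectic manifold of dimension $2m$. Choose a function $G$ on it with values in $[0,1]$ and compact support in a Darboux ball. We take $G$ to depend only on the radius in this ball, to have a nondegenerate maximum with value $1$ at the center, and to have no other critical points where it is positive. Regard $G$ as a function on $Q$, equal to zero outside $\K$. Put
\[
h=h_0\,(1+\nu G)
\]
with $\nu>0$ small, depending on $\eta$. Then (P1) still holds after enlarging $C$. The set $\K$ is still invariant and the flow outside it is unchanged, so Step 2 still applies there.

Let $T_1=4+2m$. By \eqref{eq:trapped} and continuity, for small $\nu$ the new flow satisfies $|\varrho(q,t)-2Kt|\le1$ for all $q\in\K$ and $0\le t\le T_1$. Lemma~\ref{lem:rotation}(i) then gives
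\begin{equation}\label{eq:growth}
\varrho(q,t)\ge\Bigl(2K-\frac14\Bigr)t-1\qquad\text{for all } q\in\K,\ t\ge0 .
\end{equation}
This completes the proof of (P2).

On $\K$ the new Reeb field is
\[
(1+\nu G)V+\nu X_G ,
\]
where $V$ generates the circle action and $X_G$ is the lift to $\ker\alpha$ of the Hamiltonian vector field of $G$. The closed orbits are thus of three types:
\begin{itemize}
\item Over the maximum of $G$ there is a simple orbit $\gamma$ of action $1/(1+\nu)$. Its iterates have action greater than $1$.
\item Over points where $G=0$, the actions are positive integers.
\item Every other closed orbit projects to a nonconstant closed trajectory of $\nu X_G$. For small $\nu$ such a trajectory has period greater than $1$.
\end{itemize}
So $\gamma$ is the only orbit of action less than $1$.

Along $\gamma$, the linearized flow is the product of a loop of Maslov index $K$ and the short path generated by the Hessian of $\nu G$ at the maximum. That Hessian is negative definite. Hence, for small $\nu$, the orbit $\gamma$ is nondegenerate and
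\[
\CZ(\gamma)=2K-m=N .
\]

Finally, every closed orbit in $\K$ has period at least $1/(1+\nu)$. By \eqref{eq:growth}, its mean index is at least $(2K-\frac14)/(1+\nu)$, which exceeds $2K-1$ for small $\nu$. By Lemma~\ref{lem:rotation}(ii), its index is greater than $N-1$. Since the index is an integer, it is at least $N$. This proves (P3) and completes the proof of Lemma~\ref{lem:plug}. \qed

\section{A short orbit that persists}

We recall the properties of equivariant symplectic homology that we need, and then prove Theorem~\ref{thm:stable}.

\subsection{Filtered equivariant symplectic homology}

Let $X$ be a nondegenerate star-shaped domain and let $L>0$. Write $CH^L(X)$ for its positive $S^1$-equivariant symplectic homology with rational coefficients, filtered by action at most $L$. The following facts are standard; see \cite[\S3]{GH} and \cite[\S2]{GU}.

\begin{itemize}
\item[(H1)] $CH^L(X)$ is the homology of a complex generated by the good Reeb orbits of action at most $L$. Simple orbits are good. For $L'<L$ there is a natural map $CH^{L'}(X)\to CH^L(X)$. It is an isomorphism if no orbit has action in $(L',L]$.
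\item[(H2)] An inclusion $X\subset\operatorname{int}X'$ of such domains induces a map $CH^L(X')\to CH^L(X)$. These maps are compatible with composition.
\item[(H3)] For $t>1$ there is an isomorphism $CH^L(tX)\cong CH^{L/t^2}(X)$. It identifies the map induced by $X\subset tX$ with the natural map $CH^{L/t^2}(X)\to CH^L(X)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:stable}}

\subsubsection*{Step 1}
We construct $X$ with a definite gap in its action spectrum.

Let $X_0$ be a nondegenerate ellipsoid with $B(6/5)\subset X_0\subset B(3/2)$. Apply Lemma~\ref{lem:plug} with $N=n+1$, and fix one function $h$ with $|h-1|\le1/20$. Let $a_0<1$ be the action of the distinguished orbit in (P3). Choose $\theta>1$ with $\theta^6a_0<1$. All these choices depend only on $n$.

Given $\epsilon>0$, carry out the construction in the proof of Theorem~\ref{thm:main} with this fixed $h$ and a sufficiently small $\delta<\epsilon$. Smallness of $\eta$ was needed there only for the H\"older estimate. We obtain a domain which contains $B(1)$ in its interior, lies in the interior of $B(2)$, and is dynamically convex together with a $C^2$-neighborhood. It has one nondegenerate orbit of action $a_0\delta$, and all its other orbits have action at least $\delta$.

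A $C^\infty$-small perturbation now gives a nondegenerate, dynamically convex domain $X$ with $B(1)\subset X\subset B(2)$. It has a simple orbit $\gamma$ such that
\[
L:=\theta^6\action(\gamma)<\delta ,
\]
and $\gamma$ is its only orbit of action at most $L$. By (H1), the natural map
\begin{equation}\label{eq:iso}
CH^{L/\theta^4}(X)\longrightarrow CH^L(X)
\end{equation}
is an isomorphism between groups isomorphic to $\Q$.

\subsubsection*{Step 2}
Let $X\subset X'\subset\theta X$, and suppose that $X'$ has no closed orbit of action at most $L$. By the Arzel\`a--Ascoli theorem, the same holds for all domains sufficiently $C^\infty$-close to $X'$. So we can choose a nondegenerate domain $X''$ with no such orbit and with
\[
X\subset\operatorname{int}X'',\qquad X''\subset\operatorname{int}(\theta^2X).
\]
Then $CH^L(X'')=0$ by (H1). By (H2) and (H3), the map \eqref{eq:iso} factors through $CH^L(X'')$. This is impossible, since \eqref{eq:iso} is nonzero. Therefore $\Amin(X')\le L<\epsilon$. \qed

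\end{document}
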